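\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diver}{div}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:}}{\end{trivlist}}
\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:}}{\end{trivlist}}
\newenvironment{prf}[1][Proof]{\begin{trivlist}\item[]{\bf #1: }}{\hfill$\blacksquare$\end{trivlist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
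\end{center}

\begin{center}
{\LARGE\bf Generalised geometries, unconstrained Ramond--Ramond fields and compact solutions}

\vspace{30pt}

{\bf ABSTRACT}
\end{center}
We extend the correspondence of Jeschek and Witt between twisted form equations and spinor field equations to arbitrary right hand sides, arbitrary unit spinors and all dimensions, and we find the exact range of its original form. We then solve the equations on every closed spin $6$--manifold, and on every closed manifold of dimension $2m\geq4$ which has an $SU(m)$--structure and $b_1>0$.

\section{Introduction}
Hitchin's generalised geometry~\cite{hi03} turns the spinor field equations of type II supergravity into equations for differential forms. Given a closed $3$--form $H$ on $M^{2m}$, a generalised $SU(m)$--structure consists of a metric $g$, a dilaton $\phi$ and two pure unit spinor fields $\Psi_{L,R}$. It is encoded in two complex forms $\rho_{0,1}$ of mixed degree. The main theorem of Jeschek and Witt~\cite[Theorem 5.8]{jewi} assumes that $m\geq3$ and that $F_{0,1}$ are forms of a special algebraic type, which they call Ramond--Ramond fields. It asserts that
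\begin{equation}\label{forms}
d_H\rho_0=F_0,\quad d_H\rho_1=F_1\qquad(d_H=d+H\wedge)
\end{equation}
is then equivalent to the gravitino and dilatino equations
\begin{equation}\label{susy}
\nabla^+_X\Psi_L=G_L(X),\quad\nabla^-_X\Psi_R=G_R(X),\qquad\mc{D}^+\Psi_L=0,\quad\mc{D}^-\Psi_R=0.
\end{equation}
Here $\nabla^{\pm}_X=\nabla_X\pm\frac14X\lrcorner H$ and $\mc{D}^{\pm}=\D-d\phi\pm\frac14H$, with $\D$ the Dirac operator. The terms $G_{L,R}$ are linear in $F_{0,1}$, see~(\ref{Gdef}).

\bigskip

The closest other results concern particular dimensions or vanishing $F_{0,1}$. For $m=3$, Gra\~na, Minasian, Petrini and Tomasiello~\cite{gmpt} treat warped vacua and express the differentials of the two forms through the intrinsic torsion. Prins and Tsimpis~\cite{prts} and Rosa~\cite{ro} deal with $m=4$, and Rosa also allows spinors which are not pure. Ten--dimensional Lorentzian backgrounds are covered by~\cite{to} and~\cite{lmt}. For $F_{0,1}=0$, Witt~\cite{wi} discusses other structure groups defined by spinors.

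\bigskip

Our first result, Theorem~\ref{main}, removes the three hypotheses of~\cite{jewi}. For every $m\geq1$, for all chiral unit spinor fields, pure or not, and for {\em all} $F_{0,1}$, we give a system of spinor field equations which is equivalent to~(\ref{forms}). It follows that~(\ref{forms}) and~(\ref{susy}) are equivalent for a class of pairs $(F_0,F_1)$ which is strictly larger than that of~\cite{jewi}, and that no further enlargement is possible. The proof is elementary. It starts from the same bispinor identity as~\cite{jewi} and~\cite{gmpt}. What is new is to regard $(F_0,F_1)$ as a pair of {\em real} linear maps between the half--spin bundles, which makes any decomposition under $SU(m)\times SU(m)$ unnecessary.

\bigskip

Our second result shows that the remaining condition on $F_{0,1}$ can often be achieved by deforming the structure. On a closed manifold, $F_{0,1}=0$ forces $H=0$ and holonomy in $SU(m)$~\cite[Section 4.4]{jewi}. Other compact solutions have come from special constructions, notably on nilmanifolds~\cite{chsa},~\cite{acfh},~\cite{bmm}. We know of no general existence theorem. We prove that~(\ref{forms}) and~(\ref{susy}) have a common solution, with pure spinors, on
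\begin{itemize}
\item every closed spin $6$--manifold, with $F_{0,1}$ Ramond--Ramond fields in the original sense of~\cite{jewi};
\item every closed $M^{2m}$, $m\geq2$, with an $SU(m)$--structure and $b_1>0$, where for $m=3$ the cohomology class of $H$ can be prescribed;
\item every closed symplectic $M^{2m}$, $m\geq2$, with $c_1=0$, and there with $F_0=0$.
\end{itemize}
The cases which we leave open are listed at the end of the article.

\bigskip

The existence proof rests on a $C^0$--density theorem for smooth solutions of underdetermined elliptic systems. We superpose waves of frequency $N$ and amplitude $N^{-1/2}$. In the limit they add a term of order zero to the equation, and this term is ours to choose. The use of fast oscillations goes back to Nash and Gromov~\cite{gro}. For ordinary differential equations, this scaling and the resulting bracket term are known from Kurzweil and Jarn\'ik~\cite{kuja} and Sussmann and Liu~\cite{suli}. The structures which we perturb are supplied by the $h$--principles of Mayther~\cite{ma} and of Bertelson and Meigniez~\cite{beme}. The latter extends a theorem of Eliashberg and Murphy~\cite{elmu}.

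\bigskip

A word on terminology. No $G$--structure is assumed to be integrable, and we speak of the K\"ahler form of an $SU(m)$--structure even if it is not closed. The $B$--field is absorbed into $H$, so a homotopy of generalised structures may change $H$ by an exact form.

\bigskip

Section~\ref{prelim} fixes the spinorial conventions. The equivalence theorem is proved in Section~\ref{rr} and the density theorem in Section~\ref{under}. Section~\ref{compact} combines the two.

\section{Generalised geometries}\label{prelim}
\subsection{Spinors and forms}
Let $(M^{2m},g)$ be a Riemannian spin manifold with complex spinor bundle $\Delta=\Delta_+\oplus\Delta_-$ (see~\cite{lami} for background). We identify vectors with covectors, and forms with elements of the Clifford algebra, where $X\cdot X=-|X|^2$. The hermitian product $q$ on $\Delta$ is conjugate--linear in the first argument, and $\langle\cdot\,,\cdot\rangle=\mathrm{Re}\,q$. For a unit spinor $\Psi$, the map $X\mapsto X\cdot\Psi$ embeds $TM$ isometrically into $(\Delta,\langle\cdot\,,\cdot\rangle)$. We denote its image by $TM\cdot\Psi$, and the {\em real} orthogonal complement of $\Psi\in\Delta_+$ in $\Delta_+$ by $\Psi^{\perp}$.

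For a complex $p$--form $\alpha$ put $\widehat{\alpha}=(-1)^{p(p+1)/2}\alpha$. Then $\widehat{\alpha}$ and $\overline{\alpha}$ act on $\Delta$ as adjoint operators. Let $\widehat{m}=(-1)^{m(m+1)/2}$ and $m^{\vee}=(-1)^m\widehat{m}$. Charge conjugation $\A$ is parallel and conjugate--linear, maps $\Delta_+$ to $\Delta_{(-1)^m}$, and satisfies
\begin{equation}\label{Arules}
\A(\alpha\cdot\Psi)=(-1)^{(m+1)p}\,\overline{\alpha}\cdot\A\Psi,\quad\A^2=\widehat{m},\quad q(\A\Phi,\A\Psi)=\overline{q(\Phi,\Psi)}.
\end{equation}

Let $e_k$ be a local orthonormal frame and $e_K$ the induced basis of forms. With two spinors we associate the form $\{\Phi,\Psi\}=\sum_Kq(\Phi,e_K\cdot\Psi)\,e_K$. The $e_K$ are an orthonormal basis of $\mathrm{End}(\Delta)$ for $2^{-m}\tr(S^*T)$. Expanding the endomorphism $q(\Psi,\cdot)\Phi$ and its adjoint in this basis gives
\begin{equation}\label{fierz}
\overline{\{\Phi,\Psi\}}\cdot\eta=2^mq(\Psi,\eta)\Phi,\qquad\widehat{\{\Phi,\Psi\}}\cdot\eta=2^mq(\Phi,\eta)\Psi.
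\end{equation}
The following identity is in substance that of~\cite{jewi} and~\cite{gmpt}. We derive it in order to fix the signs, writing $\nabla_k$ for $\nabla_{e_k}$.

\begin{lem}\label{leibniz}
Let $\Psi\in\Gamma(\Delta_+)$ and $\Phi\in\Gamma(\Delta_{\epsilon})$, $\epsilon=\pm1$. Then
\begin{align*}
2e^{\phi}d_H\big(e^{-\phi}\{\Phi,\Psi\}\big)={}&\{\mc{D}^+\Phi,\Psi\}+\sum\{e_k\cdot\Phi,\nabla^-_k\Psi\}\\
&-\epsilon\{\Phi,\mc{D}^-\Psi\}-\epsilon\sum\{\nabla^+_k\Phi,e_k\cdot\Psi\}.
\end{align*}
\end{lem}
\begin{prf}
The form $\rho=\{\Phi,\Psi\}$ has parity $\epsilon$, so $2X\wedge\rho=X\cdot\rho+\epsilon\rho\cdot X$. By~(\ref{fierz}), this reads
\[
2X\wedge\rho=\{X\cdot\Phi,\Psi\}-\epsilon\{\Phi,X\cdot\Psi\}.
\]
This formula computes $d\phi\wedge\rho$ and $d\rho=\sum e_k\wedge\nabla_k\rho$. Applying it three times, and noting that the chirality changes at each step, we get
\begin{align*}
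8H\wedge\rho={}&\{H\cdot\Phi,\Psi\}-\sum\{e_k\cdot\Phi,(e_k\lrcorner H)\cdot\Psi\}\\
&+\epsilon\{\Phi,H\cdot\Psi\}-\epsilon\sum\{(e_k\lrcorner H)\cdot\Phi,e_k\cdot\Psi\}.
\end{align*}
Now add up the terms of $d\rho-d\phi\wedge\rho+H\wedge\rho$.
\end{prf}

\subsection{Classical $SU(m)$--structures}
Any unit spinor field $\Psi\in\Gamma(\Delta_+)$ defines a real $2$--form $\omega(X,Y)=iq(\Psi,(X\wedge Y)\cdot\Psi)$. If $\Psi$ is pure, then $(g,\Psi)$ is the same as an $SU(m)$--structure. Its K\"ahler form is $\omega$, its almost complex structure is given by $JX\cdot\Psi=iX\cdot\Psi$, and its complex volume form is $\Omega=\{\A\Psi,\Psi\}$. Moreover $\{\Psi,\Psi\}=e^{-i\omega}$. For $m\leq3$, every chiral unit spinor is pure.

For pure $\Psi$ we have $\Delta=\bigoplus\lambda^k$ with $\lambda^k=\Lambda^kT^{1,0}\cdot\Psi$, and $T^{0,1}$ annihilates $\Psi$. In particular $\lambda^0=\C\Psi$ and $\lambda^1=TM\cdot\Psi$. For a real $3$--form $H$, the spinor $H\cdot\Psi$ lies in $\lambda^1\oplus\lambda^3$. Its two components are, up to non--zero factors, the contraction of $H$ with $\omega$ and the $(0,3)$--part of $H$. For $m=3$ this means
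\begin{equation}\label{Hcond}
H\cdot\Psi=0\quad\Longleftrightarrow\quad H\wedge\omega=0\mbox{ and }H\wedge\Omega=0.
\end{equation}

\begin{lem}\label{omega}
{\rm(i)} For every unit spinor field $\Psi$ and either sign,
\[
e^{2\phi}d^*(e^{-2\phi}\omega)(X)=2\langle iX\cdot\Psi,\mc{D}^{\pm}\Psi\rangle-2\langle i\Psi,\nabla^{\pm}_X\Psi\rangle.
\]
{\rm(ii)} If $\Psi$ is pure, then $\D\Psi\in\lambda^1\oplus\lambda^3$, and $\D\Psi\in\lambda^1$ if and only if $(d\omega)^{0,3}=0$.
\end{lem}
\begin{prf}
(i) We have $e_k\wedge X=e_k\cdot X+g(e_k,X)=-X\cdot e_k-g(e_k,X)$. Using the first expression when the derivative falls on the left spinor and the second otherwise, we find
\[
\sum(\nabla_k\omega)(e_k,X)=2\,\mathrm{Im}\,q(\Psi,\nabla_X\Psi)-2\,\mathrm{Im}\,q(X\cdot\Psi,\D\Psi).
\]
This is the assertion for $\phi=0$ and $H=0$. The terms in $H$ cancel, because $q(X\cdot\Psi,H\cdot\Psi)$ and $q(\Psi,(X\lrcorner H)\cdot\Psi)$ differ by the real number $q(\Psi,(X\wedge H)\cdot\Psi)$. The dilaton contributes $2\omega(d\phi,X)$ to both sides.

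(ii) The pure unit spinors in $\Delta_+$ form one $Spin(2m)$--orbit. Hence $\nabla_X\Psi\in\Lambda^2\cdot\Psi\subset\lambda^0\oplus\lambda^2$ and $\D\Psi\in\lambda^1\oplus\lambda^3$. For $Z_j\in T^{0,1}$ we have $(\nabla_X\omega)(Z_1,Z_2)=iq(\Psi,Z_1Z_2\cdot\nabla_X\Psi)$ and $Z_1Z_2Z_3\cdot\nabla_X\Psi=0$. Commuting $e_k$ to the left in $\sum Z_1Z_2Z_3e_k\cdot\nabla_k\Psi$ therefore yields
\[
d\omega(Z_1,Z_2,Z_3)=-\tfrac{i}{2}\,q(\Psi,Z_1Z_2Z_3\cdot\D\Psi).
\]
The right hand side vanishes for all $Z_j$ exactly if $\D\Psi$ has no component in $\lambda^3$.
\end{prf}

\section{Ramond--Ramond fields}\label{rr}
\subsection{Forms as real linear maps}
In this section $m\geq1$, and $\Psi_{L,R}\in\Gamma(\Delta_+)$ are arbitrary unit spinor fields with $2$--forms $\omega_{L,R}$. We put
\[
\rho_0=e^{-\phi}\{\Psi_L,\Psi_R\},\qquad\rho_1=e^{-\phi}\{\A\Psi_L,\Psi_R\}.
\]
Let $F_0$ and $F_1$ be any complex forms with the parities of $d\rho_0$ and $d\rho_1$, that is, $-1$ and $(-1)^{m+1}$. We define real linear maps $\F_{L,R}:\Delta_+\to\Delta_-$ by
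\begin{equation}\label{Fdef}
\begin{array}{lcr}
\F_L\eta&=&2^{-m}e^{\phi}\big(\overline{F_0}\cdot\eta+\widehat{m}\,F_1\cdot\A\eta\big),\\[4pt]
\F_R\eta&=&-2^{-m}e^{\phi}\big(\widehat{F_0}\cdot\eta+(-1)^m\widehat{F_1}\cdot\A\eta\big).
\end{array}
\end{equation}
Up to scale, adjoints and composition with isometries, their complex--linear parts are the two chiral blocks of $\overline{F_0}$, and their conjugate--linear parts are those of $\overline{F_1}$. These parts are orthogonal for the real Hilbert--Schmidt norm, so
\begin{equation}\label{norm}
\|\F_L\|^2+\|\F_R\|^2=2^{1-m}e^{2\phi}\big(|F_0|^2+|F_1|^2\big).
\end{equation}
In particular, $(\F_L,\F_R)$ determines $(F_0,F_1)$. The right hand sides of~(\ref{susy}) are given by the transposes of these maps. By~(\ref{Arules}),
\begin{equation}\label{Gdef}
\begin{array}{lclcr}
G_L(X)&:=&\F_R^t(X\cdot\Psi_R)&=&-2^{-m}e^{\phi}\big(\overline{F_0}\cdot X\cdot\Psi_R+m^{\vee}F_1\cdot X\cdot\A\Psi_R\big),\\[4pt]
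G_R(X)&:=&\F_L^t(X\cdot\Psi_L)&=&2^{-m}e^{\phi}\big(\widehat{F_0}\cdot X\cdot\Psi_L+\widehat{F_1}\cdot X\cdot\A\Psi_L\big).
\end{array}
\end{equation}

\begin{definition}
We call $(F_0,F_1)$ a {\em Ramond--Ramond pair} if
\[
\F_L\Psi_R=0,\quad\im\F_L\subset TM\cdot\Psi_L,\qquad\F_R\Psi_L=0,\quad\im\F_R\subset TM\cdot\Psi_R.
\]
The pair is {\em strict} if in addition $\F_L(i\Psi_R)=0$ and $\F_R(i\Psi_L)=0$.
\end{definition}

\begin{rmk}
Let the spinors be pure and $m\geq3$. For odd $m$, (\ref{fierz}) shows that the Ramond--Ramond fields of~\cite[Definition 5.4]{jewi} are exactly the strict pairs. For even $m$ we read that definition with the summands adapted to $F_0$ and to $F_1$ separately, as they are for odd $m$. It then describes the strict pairs for which $\F_{L,R}$ also annihilates $\C\,\A\Psi_{R,L}$. The form $\rho_0$ of~\cite{jewi} is $\widehat{m}$ times ours. After this substitution the gravitino equations there agree with ours up to an overall sign of $(F_0,F_1)$, which stems from the formula for $X\wedge$ in the proof of Lemma~\ref{leibniz}.
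\end{rmk}

\subsection{The equivalence theorem}
\begin{thm}\label{main}
Let $m\geq1$, let $\Psi_{L,R}\in\Gamma(\Delta_+)$ be unit spinor fields, and let $F_{0,1}$ be arbitrary. Then $d_H\rho_0=F_0$ and $d_H\rho_1=F_1$ if and only if the following hold:
\begin{itemize}
\item the {\em algebraic constraint}
\[
\F_L(\Psi_R^{\perp})\subset TM\cdot\Psi_L,\qquad\F_R(\Psi_L^{\perp})\subset TM\cdot\Psi_R;
\]
\item for all vector fields $X$, the {\em gravitino equations}
\begin{align*}
\nabla^+_X\Psi_L&=G_L(X)-\langle X\cdot\Psi_R,\F_R\Psi_L\rangle\Psi_L,\\
\nabla^-_X\Psi_R&=G_R(X)-\langle X\cdot\Psi_L,\F_L\Psi_R\rangle\Psi_R;
\end{align*}
\item the {\em dilatino equations}
\[
\mc{D}^+\Psi_L=\F_L\Psi_R,\qquad\mc{D}^-\Psi_R=\F_R\Psi_L.
\]
\end{itemize}
In that case
\[
2^{1-m}e^{2\phi}\big(|F_0|^2+|F_1|^2\big)=|\nabla^+\Psi_L|^2+|\nabla^-\Psi_R|^2+|\mc{D}^+\Psi_L|^2+|\mc{D}^-\Psi_R|^2.
\]
\end{thm}

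\begin{cor}\label{two}
{\rm(i)} Any two of the following imply the third: the form equations~(\ref{forms}); the spinor field equations~(\ref{susy}); $(F_0,F_1)$ is a Ramond--Ramond pair.

{\rm(ii)} The pair $(d_H\rho_0,d_H\rho_1)$ is a Ramond--Ramond pair if and only if $\mc{D}^+\Psi_L=0=\mc{D}^-\Psi_R$. It is then strict if and only if $e^{-2\phi}\omega_L$ and $e^{-2\phi}\omega_R$ are coclosed.
\end{cor}

Part (i) contains the theorem of Jeschek and Witt. It also shows that being a Ramond--Ramond pair is the weakest possible hypothesis for that theorem.

\begin{prf}[Proof of Theorem~\ref{main} and Corollary~\ref{two}]
Let $\T_{L,R}$ be the maps~(\ref{Fdef}) associated with the pair $(d_H\rho_0,d_H\rho_1)$. We claim that for $\eta\in\Delta_+$,
\begin{equation}\label{key}
\begin{array}{l}
\T_L\eta=\langle\Psi_R,\eta\rangle\,\mc{D}^+\Psi_L+\sum\langle\nabla^-_k\Psi_R,\eta\rangle\,e_k\cdot\Psi_L,\\[4pt]
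\T_R\eta=\langle\Psi_L,\eta\rangle\,\mc{D}^-\Psi_R+\sum\langle\nabla^+_k\Psi_L,\eta\rangle\,e_k\cdot\Psi_R.
\end{array}
\end{equation}
Let $\Phi\in\Gamma(\Delta_{\epsilon})$ be $\Psi_L$ or $\A\Psi_L$, and let $F$ be $d_H\rho_0$ or $d_H\rho_1$ accordingly. As $\Delta_+\perp\Delta_-$, Lemma~\ref{leibniz} and~(\ref{fierz}) give, for $\eta\in\Delta_+$ and $\zeta\in\Delta_{\epsilon}$,
\begin{align*}
2^{1-m}e^{\phi}\,\overline{F}\cdot\eta&=q(\Psi_R,\eta)\,\mc{D}^+\Phi+\sum q(\nabla^-_k\Psi_R,\eta)\,e_k\cdot\Phi,\\
-\epsilon\,2^{1-m}e^{\phi}\,\widehat{F}\cdot\zeta&=q(\Phi,\zeta)\,\mc{D}^-\Psi_R+\sum q(\nabla^+_k\Phi,\zeta)\,e_k\cdot\Psi_R.
\end{align*}
For $\Phi=\Psi_L$ and $\zeta=\eta$, the left hand sides are twice the complex--linear parts of $\T_L\eta$ and $\T_R\eta$. For $\Phi=\A\Psi_L$ we apply $(-1)^{m+1}\widehat{m}\A$ to the first line and put $\zeta=\A\eta$ in the second. By~(\ref{Arules}), the left hand sides become twice the conjugate--linear parts. The right hand sides become those for $\Phi=\Psi_L$, with $q$ replaced by $\overline{q}$. Averaging the two cases proves~(\ref{key}).

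By~(\ref{norm}), the form equations are equivalent to $\F_L=\T_L$ and $\F_R=\T_R$. Since $\Psi_R$ has unit length, $\nabla^-_k\Psi_R\in\Psi_R^{\perp}$. So $\F_L$ and $\T_L$ agree on $\Psi_R$ if and only if $\mc{D}^+\Psi_L=\F_L\Psi_R$. Since the $e_k\cdot\Psi_L$ are orthonormal, they agree on $\Psi_R^{\perp}$ if and only if $\F_L(\Psi_R^{\perp})\subset TM\cdot\Psi_L$ and
\[
\langle\F_L\eta,X\cdot\Psi_L\rangle=\langle\eta,\nabla^-_X\Psi_R\rangle\qquad\mbox{for all }\eta\in\Psi_R^{\perp}\mbox{ and all }X.
\]
The last condition says that $\nabla^-_X\Psi_R$ is the orthogonal projection of $G_R(X)$ to $\Psi_R^{\perp}$, which is the second gravitino equation. The same argument applies to $\F_R$. The norm identity follows from~(\ref{norm}) and~(\ref{key}).

For a Ramond--Ramond pair, the algebraic constraint holds and the equations of the theorem reduce to~(\ref{susy}). Conversely, if~(\ref{forms}) and $\mc{D}^+\Psi_L=0=\mc{D}^-\Psi_R$ hold, then~(\ref{key}) shows that we have a Ramond--Ramond pair. This proves (i) and the first half of (ii). Finally, $\T_L(i\Psi_R)=\sum\langle i\Psi_R,\nabla^-_k\Psi_R\rangle e_k\cdot\Psi_L$, and likewise for $\T_R$. The criterion for strictness thus follows from Lemma~\ref{omega}~(i).
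\end{prf}

\begin{rmk}
A spinor field on an odd--dimensional manifold $M$ is a chiral spinor field on $M\times\R$. A non--chiral spinor field in even dimension is a chiral one on $M\times\R^2$. The theorem therefore covers unit spinor fields in every dimension.
\end{rmk}

\section{Underdetermined systems}\label{under}
\subsection{Symbols and brackets}
Let $V$ and $W$ be Euclidean vector bundles with connections over a closed Riemannian manifold $M^n$. Let $\mc{U}\subset V$ be a neighbourhood of the zero section. For sections $s$ with values in $\mc{U}$ we consider a quasi--linear operator
\begin{equation}\label{quasi}
\mc{E}(s)=A(x,s)\nabla s+b(x,s)\in\Gamma(W),
\end{equation}
where $A(x,s):T^*_xM\otimes V_x\to W_x$ and $b(x,s)\in W_x$ are smooth on $\mc{U}$. Its {\em symbol} is $A_{\xi}v=A(\xi\otimes v)$. For $v,w\in\ker A_{\xi}(x,s)$ we define the {\em bracket}
\[
\beta_{\xi}(v,w)=\tfrac12\big((\partial_vA_{\xi})w-(\partial_wA_{\xi})v\big)\in W_x,
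\]
where $\partial_v$ is the derivative at $s$ along the fibre $V_x$. Let $L$ be the linearisation of $\mc{E}$ at the zero section, and $L^*$ its formal adjoint.

\subsection{The density theorem}
\begin{thm}\label{dense}
Let $W=W'\oplus W''$ be an orthogonal splitting such that
\begin{itemize}
\item[{\rm(a)}] $A_{\xi}(x,0)$ is surjective for all $x$ and all $\xi\neq0$;
\item[{\rm(b)}] the brackets at all points of $\mc{U}$ lie in $W'$, and those at $(x,0)$ span $W'_x$;
\item[{\rm(c)}] $\mc{E}(0)\in\Gamma(W')$.
\end{itemize}
Put $\mc{H}=\Gamma(W'')\cap\ker L^*$. Then there are smooth sections $s$ of arbitrarily small $C^0$--norm with $\mc{E}(s)\in\mc{H}$. In particular, $\mc{E}(s)=0$ if $W''=0$.
\end{thm}
\begin{prf}
We may replace $\mc{U}$ by $\{|s|<\varepsilon\}$ with $\varepsilon$ as small as we like, so it suffices to find one such section with values in $\mc{U}$. By (a), we can assume that $A_{\xi}(x,s)A_{\xi}(x,0)^*$ is invertible on $\mc{U}$ for $\xi\neq0$. Fix $p>n$, so that the Sobolev space $L^p_1$ embeds into some $C^{0,\alpha}$. Let $\mc{O}\subset L^p_1(V)$ be the open set of sections with values in $\mc{U}$. Any operator of the form~(\ref{quasi}) is a $C^1$--map $\mc{O}\to L^p(W)$.

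Call a zero of a $C^1$--map between Banach spaces {\em regular} if the differential is surjective there. We use the following standard consequence of Graves' surjection theorem~\cite{gra}.

\begin{itemize}
\item[$(*)$] If $\mc{G}$ has a regular zero, and $\mc{G}^N\to\mc{G}$ uniformly with first derivatives on a neighbourhood of it, then $\mc{G}^N$ has a regular zero in that neighbourhood for large $N$.
\end{itemize}

{\em Step 1: a modified equation.} By (a), $LL^*$ is elliptic. Hence $\ker L^*$ is a finite--dimensional space of smooth sections, and $L^p(W)=\im L\oplus\ker L^*$. Let $\mc{K}\subset\Gamma(W')$ consist of the $W'$--components of the elements of $\ker L^*$. An element of $\ker L^*$ which is orthogonal to $\mc{K}$ lies in $\mc{H}$. Thus $\im L+\mc{K}+\mc{H}=L^p(W)$. With $\tau=(\kappa,h)\in\mc{K}\oplus\mc{H}$ we define
\[
\mc{G}_0(s,\tau)=\mc{E}(s)-h,\qquad\mc{G}(s,\tau)=\mc{G}_0(s,\tau)+\kappa-\mc{E}(0).
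\]
Then $(0,0)$ is a regular zero of $\mc{G}$. Our aim is a zero of $\mc{G}_0$.

Let $x_0\in M$. By (b), $W'_{x_0}$ has a basis of brackets $\beta_{\xi_j}(v_j,w_j)$. Extend $\xi_j$ to the differential of a function $\psi_j$ on $M$. By (a), the kernels of $A_{d\psi_j}$ form a vector bundle near $(x_0,0)\in V$, and we extend $v_j$ and $w_j$ to sections of it. By (b), the resulting brackets are a frame of $W'$ near $(x_0,0)$. We expand $\kappa-\mc{E}(0)$ in these frames, which is possible by (c). Then we use a finite partition of unity on $M$, absorb the coefficients into the $v_j$, and cut off the $w_j$. If $\varepsilon$ is small enough, we obtain
\[
\kappa(x)-\mc{E}(0)(x)=\sum_{j=1}^r\beta_{d\psi_j}(v_j,w_j)\qquad\mbox{for all }(x,s)\in\mc{U}\mbox{ and all }\tau.
\]
Here $v_j,w_j\in\ker A_{d\psi_j}(x,s)$ are smooth in $(x,s,\tau)$. They vanish unless $x$ lies in a compact set on which $d\psi_j\neq0$. Put $\mc{G}_j=\mc{G}_{j-1}+\beta_{d\psi_j}(v_j,w_j)$. All these operators have principal part $A$, and $\mc{G}_r=\mc{G}$.

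\medskip

{\em Step 2: if $\mc{G}_j$ has a regular zero, then so does $\mc{G}_{j-1}$.} We drop the index $j$ from $\psi$, $v$ and $w$. Let $\gamma=v\cos t+w\sin t$, and let a dot denote $\partial/\partial t$. Then $A_{d\psi}\dot{\gamma}=0$, and $(\partial_{\gamma}A_{d\psi})\dot{\gamma}$ is a trigonometric polynomial in $t$ with mean value $\beta_{d\psi}(v,w)$. Using the right inverse $A_{\xi}^*(A_{\xi}A_{\xi}^*)^{-1}$ of the symbol and integrating in $t$, we find a smooth $\chi(x,s,\tau,t)\in V_x$, periodic in $t$, with
\[
(\partial_{\gamma}A_{d\psi})\dot{\gamma}+A_{d\psi}\dot{\chi}=\beta_{d\psi}(v,w).
\]
Define
\[
S_N(s,\tau)=s+N^{-1/2}\gamma(x,s,\tau,N\psi)+N^{-1}\chi(x,s,\tau,N\psi).
\]
For large $N$, this is a $C^1$--map from a fixed small neighbourhood of the regular zero of $\mc{G}_j$ into $\mc{O}$. The chain rule and Taylor's formula give
\begin{align*}
\nabla S_N&=\nabla s+N^{1/2}d\psi\otimes\dot{\gamma}+d\psi\otimes\dot{\chi}+O(N^{-1/2})\nabla s+O(N^{-1/2}),\\
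A(x,S_N)&=A(x,s)+N^{-1/2}\partial_{\gamma}A(x,s)+O(N^{-1}).
\end{align*}
The terms of order zero in $\mc{G}_{j-1}$ change by $O(N^{-1/2})$. Each $O(\cdot)$ stands for a function of $(x,s,\tau)$ which obeys the stated bound together with its derivatives in $(s,\tau)$, uniformly on compact sets. In the product $A(x,S_N)\nabla S_N$ the term of order $N^{1/2}$ vanishes. By the choice of $\chi$,
\[
\mc{G}_{j-1}\big(S_N(s,\tau),\tau\big)=\mc{G}_j(s,\tau)+O(N^{-1/2})\nabla s+O(N^{-1/2}).
\]
Since $L^p_1\subset C^0$, the left hand side converges to $\mc{G}_j$ in the sense of $(*)$. So it has a regular zero $(s,\tau)$ for large $N$. By the chain rule, $(S_N(s,\tau),\tau)$ is a regular zero of $\mc{G}_{j-1}$.

\medskip

{\em Step 3: smoothness.} By downward induction, $\mc{G}_0$ has a regular zero $(s,\tau)$ with $s\in\mc{O}$. Let $P$ be the formal adjoint of $A(x,0)\nabla$. The operator $\partial_s\mc{G}_0(s,\tau)\circ P:L^p_2(W)\to L^p(W)$ is a compact perturbation of an elliptic operator with continuous coefficients. It is therefore Fredholm. As smooth sections are dense in $L^p_1(V)$, there is a finite--dimensional space $\mc{Z}\subset\Gamma(V)$ such that $(0,0,\tau)$ is a regular zero of
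\[
(y,z,\tau')\in L^p_2(W)\times\mc{Z}\times(\mc{K}\oplus\mc{H})\;\longmapsto\;\mc{G}_0(s+Py+z,\tau').
\]
By $(*)$, this map still has a zero if we replace $s$ by a smooth section $s_1$ which is close enough in $L^p_1$. We obtain $s'=s_1+Py+z\in\mc{O}$ with $\mc{E}(s')=h'\in\mc{H}$, that is,
\[
A(x,s')\nabla Py=h'-b(x,s')-A(x,s')\nabla(s_1+z).
\]
This is a linear elliptic system for $y$. If $s'\in C^{k,\alpha}$, then so are its coefficients and its right hand side. Schauder theory gives $y\in C^{k+2,\alpha}$, whence $s'\in C^{k+1,\alpha}$. Starting from $k=0$, we see that $s'$ is smooth.
\end{prf}

\section{Compact solutions}\label{compact}
By a {\em solution} we mean a generalised $SU(m)$--structure on $(M,H)$ which satisfies~(\ref{susy}) with $F_{0,1}=d_H\rho_{0,1}$. We call it {\em strict} if the pair $(F_0,F_1)$ is. Take an $SU(m)$--structure $(g,\Psi)$, and put $\phi=0$ and $\Psi_L=\Psi_R=\Psi$. By Corollary~\ref{two}, this is a solution if and only if
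\begin{equation}\label{straight}
\D\Psi=0,\qquad H\cdot\Psi=0.
\end{equation}
It is strict if and only if in addition $d(\omega^{m-1})=0$.

\subsection{Deformations of $SU(m)$--structures}
Fix an $SU(m)$--structure, and let $e^a$ denote its local adapted coframes. Let $\mf{g}$ be $\mf{gl}(2m,\R)$ or $\mf{sp}(2m,\R)$, and let $\mf{m}$ be the orthogonal complement of $\mf{su}(m)$ in $\mf{g}$. A section $u$ of the associated bundle with fibre $\mf{m}$ defines a new $SU(m)$--structure, whose adapted coframes are $e^a_u=\sum(\exp u)_{ab}e^b$. If $\mf{g}=\mf{sp}(2m,\R)$, then $\omega$ does not change. We write all spinors in adapted frames. In this way $\Psi$, $\Delta$ and the $\lambda^k$ become independent of $u$.

In an adapted frame, $\nabla_X\Psi=\frac14\sum g(\nabla_Xe_a,e_b)\,e_a\cdot e_b\cdot\Psi$. Separating the terms of degree $1$ and $3$ in $\D\Psi$ gives the well--known formula
\[
\D\Psi=\Big(\tfrac12\sum\diver(e_a)\,e^a-\tfrac14\sum e^a\wedge de^a\Big)\cdot\Psi.
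\]
Hence $u\mapsto\D_u\Psi$ is an operator of the form~(\ref{quasi}). To find its symbol, we substitute $de^a=\xi\wedge\sum\mu_{ab}e^b$ and obtain
\begin{equation}\label{symbol}
A_{\xi}(u)\dot{u}=\Big(\xi\wedge\mu_*+\tfrac12\big(\tr(\mu)\xi-\mu^t\xi\big)\Big)\cdot\Psi,\qquad\mu_*=\tfrac14\sum\mu_{ab}e^a\wedge e^b.
\end{equation}
Here $\xi$ is expressed in the coframe $e_u$, and
\[
\mu=\frac{d}{dt}\Big|_{t=0}\exp(u+t\dot{u})\exp(-u)=\dot{u}+\tfrac12[u,\dot{u}]+O(|u|^2).
\]

\begin{lem}\label{algebra}
Let $m\geq2$ and $\xi\neq0$. Let $U$ be a complex subspace orthogonal to $\xi$, and extend endomorphisms of $U$ by zero. At $u=0$ the following hold.

{\rm(i)} $A_{\xi}$ maps the symmetric matrices in $\mf{sp}(2m,\R)$ onto $\lambda^1$.

{\rm(ii)} If $m=3$ and $\dim_{\C}U=2$, then $A_{\xi}$ maps $\mf{so}(U)\cap\mf{u}(U)^{\perp}$ onto $\lambda^3$.

{\rm(iii)} The symmetric matrices in $\mf{sl}(U)$ lie in $\ker A_{\xi}$. Their brackets span $\R\,i\xi\cdot\Psi$ if $\dim_{\C}U=1$, and $\R\,i\xi\cdot\Psi\oplus\lambda^3$ if $m=3$ and $\dim_{\C}U=2$.
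\end{lem}
Here $\mf{sl}(U)$ consists of the real trace--free endomorphisms. It is contained in $\mf{sp}(2m,\R)$ if $U$ is a complex line.
\begin{prf}
(i) Such matrices $\mu$ are trace--free, so $A_{\xi}\mu=-\frac12(\mu\xi)\cdot\Psi$. They are the maps $z\mapsto C\overline{z}$ with $C$ complex symmetric. Hence $\mu\xi$ takes every value.

(ii) For $\mu\in\mf{so}(U)$, formula~(\ref{symbol}) reduces to $\xi\cdot\mu_*\cdot\Psi$. If $\mu\perp\mf{u}(U)$, then $\mu_*\cdot\Psi$ runs through the complex line $\Lambda^2U^{1,0}\cdot\Psi$. Multiplication by $\xi$ maps this line onto $\lambda^3$.

(iii) The first claim is clear from~(\ref{symbol}). For $u\in\mf{sl}(U)$, the components of $\xi$ in the coframe $e_u$ do not depend on $u$. The expansion of $\mu$ thus gives $\beta_{\xi}(v,w)=\frac12\,\xi\cdot[v,w]_*\cdot\Psi$. The commutators $[v,w]$ span $\mf{so}(U)$. Now $\mf{su}(U)$ annihilates $\Psi$, the element $J_{|U}$ multiplies $\Psi$ by a non--zero imaginary number, and the complement of $\mf{u}(U)$ was treated in (ii).
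\end{prf}

\subsection{Existence}
\begin{thm}\label{approx}
Consider an $SU(m)$--structure with K\"ahler form $\omega$ on a closed manifold $M^{2m}$, $m\geq2$. In each of the following cases it is a $C^0$--limit of smooth $SU(m)$--structures which satisfy $\D\Psi=0$ and have the further property stated.

{\rm(i)} $d\omega=\vartheta\wedge\omega$ for some $1$--form $\vartheta$. The approximating structures have K\"ahler form $\omega$.

{\rm(ii)} $m=3$.

{\rm(iii)} $m=3$ and $d(\omega^2)=0$. The approximating structures satisfy the same equation.

{\rm(iv)} $m=3$, $d\omega=\vartheta\wedge\omega$, and $H_0$ is a closed $3$--form with $H_0\wedge\omega=0$. The approximating structures have K\"ahler form $\omega$, and each admits a closed form $H$ cohomologous to $H_0$ with $H\cdot\Psi=0$.
\end{thm}

\begin{cor}\label{exist}
Let $M^{2m}$ be closed and connected, $m\geq2$.

{\rm(i)} If $m=3$, every generalised $SU(3)$--structure with exact $H$ is homotopic to a strict solution, and one may take $H=t\,d\omega$ for any $t\in\R$. In particular, every closed spin $6$--manifold carries strict solutions.

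{\rm(ii)} If $m=2$ or $b_1(M)>0$, every $SU(m)$--structure is homotopic to a solution with $H=0$. If $m=3$ and $b_1(M)>0$, then $H$ can instead be chosen in any given class of $H^3(M;\R)$.

{\rm(iii)} If $\omega$ is a symplectic form with $c_1=0$ in $H^2(M;\Z)$, there is a strict solution with K\"ahler form $\omega$, $H=0$ and $F_0=0$.
\end{cor}

\begin{prf}[Proof of Theorem~\ref{approx}]
We apply Theorem~\ref{dense} in each case.

\medskip

(i) Take $\mf{g}=\mf{sp}(2m,\R)$ and $\mc{E}(u)=\D_u\Psi$. The form $\vartheta\wedge\omega$ has no $(0,3)$--part for any compatible $J$. By Lemma~\ref{omega}~(ii), $\mc{E}$ takes values in $W=W'=\lambda^1$. Condition (a) is Lemma~\ref{algebra}~(i). Condition (b) follows from Lemma~\ref{algebra}~(iii) with $U$ a complex line, since the spinors $i\xi\cdot\Psi$ span $\lambda^1$.

\medskip

(ii) Take $\mf{g}=\mf{gl}(6,\R)$, $\mc{E}(u)=\D_u\Psi$ and $W=W'=\Delta_-=\lambda^1\oplus\lambda^3$. Conditions (a) and (b) follow from Lemma~\ref{algebra} with $\dim_{\C}U=2$.

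\medskip

(iii) Take $\mf{g}=\mf{gl}(6,\R)$ and add a $6$--form $f$ to the unknowns. Let
\[
\mc{E}(u,f)=\big(\D_u\Psi,\;d\sigma+d^*\!f\big),\qquad\sigma=\omega_u^2,\qquad W'=\Delta_-,\quad W''=\Lambda^5,
\]
where $d^*$ refers to the initial metric. Then (c) holds by hypothesis. The second component has symbol $\xi\wedge\partial_{\dot{u}}\sigma-\xi\lrcorner\dot{f}$. This is surjective, because $u\mapsto\sigma$ is a fibrewise submersion. It contributes nothing to any bracket, because the second derivatives of $\sigma$ commute.

All the matrices used in Lemma~\ref{algebra} lie in the kernel of this second symbol. Indeed, $\mf{sp}(6,\R)$ preserves $\omega$. For $\dim_{\C}U=2$, the algebra $\mf{sl}(U)$ preserves $\xi\wedge\omega^2$, which is a multiple of $\xi\wedge\mathrm{vol}_U$. So (a) and (b) follow as in (ii).

Varying $u$ and $f$ shows that $\mc{H}$ consists of the harmonic $5$--forms. By the Hodge decomposition, $d\sigma+d^*\!f\in\mc{H}$ forces $d\sigma=0$.

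\medskip

(iv) In dimension $6$, $d\vartheta\wedge\omega=0$ implies $d\vartheta=0$. Hence $d_{\vartheta}=d-\vartheta\wedge$ defines an elliptic complex. Take $\mf{g}=\mf{sp}(6,\R)$, and add a $2$--form $B$ and a $6$--form $f$ to the unknowns. With $H=H_0+dB$ we have $H\wedge\omega=d_{\vartheta}(B\wedge\omega)$. Let
\[
\mc{E}(u,B,f)=\big(\D_u\Psi,\;H\wedge\Omega_u,\;d_{\vartheta}(B\wedge\omega)+d_{\vartheta}^*f\big),
\]
with $W'=\lambda^1\oplus(\Lambda^6\otimes\C)$ and $W''=\Lambda^5$. The adjoint is again taken for the initial metric. Condition (c) is clear. The symbol at $u=0$ is
\[
(\dot{u},\dot{B},\dot{f})\longmapsto\big(A_{\xi}\dot{u},\;\xi\wedge\dot{B}\wedge\Omega,\;\xi\wedge\dot{B}\wedge\omega-\xi\lrcorner\dot{f}\big),
\]
where $A_{\xi}$ is as in~(\ref{symbol}). The first component is onto by Lemma~\ref{algebra}~(i). The third is onto because $\omega\wedge:\Lambda^2\to\Lambda^4$ is bijective. Choose linear coordinates $z_k=x_k+iy_k$ on the tangent space, adapted to the structure, with $\xi$ a multiple of $dx_1$. The forms $\dot{B}=\mathrm{Re}(c\,dz_2\wedge dz_3)$, $c\in\C$, are annihilated by the third component and realise every value of the second. This proves (a).

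The third component of $\mc{E}$ is linear, so all brackets lie in $W'$. The brackets of Lemma~\ref{algebra}~(iii) span $\lambda^1\oplus0$. Next, let $v$ be the symmetric trace--free map $dz_2\mapsto c\,d\overline{z}_2$ on the second coordinate line, and let $\dot{B}=\mathrm{Re}(dz_2\wedge d\overline{z}_3)$. Both $(v,0,0)$ and $(0,\dot{B},0)$ lie in the kernel of the symbol. Their bracket is $(0,\frac12\xi\wedge\dot{B}\wedge\partial_v\Omega,0)$. As $\partial_v\Omega$ is a fixed non--zero multiple of $c\,dz_1\wedge d\overline{z}_2\wedge dz_3$, these brackets span $0\oplus(\Lambda^6\otimes\C)$. This proves (b).

Finally, $\mc{H}$ consists of the $d_{\vartheta}$--harmonic $5$--forms. Hodge theory for $d_{\vartheta}$ shows that $\mc{E}\in\mc{H}$ implies $\D_u\Psi=0$, $H\wedge\Omega_u=0$ and $H\wedge\omega=0$. By~(\ref{Hcond}), $H\cdot\Psi=0$.
\end{prf}

\begin{prf}[Proof of Corollary~\ref{exist}]
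We quote two $h$--principles.
\begin{itemize}
\item On a $6$--manifold, every non--degenerate $2$--form is homotopic through such forms to one with $d(\omega^2)=0$. This is Mayther's $h$--principle for closed stable $4$--forms~\cite{ma}, combined with the fact that $\omega\mapsto\omega^2$ maps $\{\omega^3>0\}$ diffeomorphically onto an open orbit.
\item Let $M$ be closed and connected, and let $\vartheta$ be a closed $1$--form which is not exact. Then every non--degenerate $2$--form is homotopic through such forms to one of the shape $d_{\vartheta}\alpha$~\cite[Theorem A]{beme}.
\end{itemize}
A homotopy of $\omega$ lifts to a homotopy of $SU(m)$--structures, and $C^0$--close structures are homotopic.

\medskip

(i) The unit sphere bundle of $\Delta_+$ has fibre $S^7$. Over a $6$--manifold it has sections, and any two are homotopic. So we may assume $\Psi_L=\Psi_R$ and $\phi=0$. By the first $h$--principle and Theorem~\ref{approx}~(iii), we can arrange $\D\Psi=0$ and $d\omega\wedge\omega=0$. Then $d\omega\wedge\Omega=0$ by Lemma~\ref{omega}~(ii). By~(\ref{Hcond}), $H=t\,d\omega$ satisfies~(\ref{straight}).

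\medskip

(ii) For $m=2$, every non--degenerate $\omega$ satisfies $d\omega=\vartheta\wedge\omega$ for some $\vartheta$. If $b_1>0$, we can arrange $\omega=d_{\vartheta}\alpha$, which gives the same equation. Now apply Theorem~\ref{approx}~(i). If $m=3$ and $H_1$ is any closed $3$--form, define $B$ by $B\wedge\omega=H_1\wedge\alpha$. Then
\[
dB\wedge\omega=d_{\vartheta}(H_1\wedge\alpha)=-H_1\wedge\omega,
\]
so Theorem~\ref{approx}~(iv) applies to $H_0=H_1+dB$.

\medskip

(iii) As $c_1=0$, there is an $SU(m)$--structure with K\"ahler form $\omega$. Apply Theorem~\ref{approx}~(i) with $\vartheta=0$. The solution is strict, and $\rho_0=e^{-i\omega}$ is closed.
\end{prf}

\begin{ex}
The structures of Corollary~\ref{exist}~(i) have intrinsic torsion in $\mc{W}_2\oplus\mc{W}_3$, in the notation of~\cite{chsa} (cf.~\cite[Theorem 3.7]{acfh}). They exist for instance on $S^6$, arbitrarily $C^0$--close to the nearly K\"ahler structure. The hypothesis of Theorem~\ref{approx}~(iii) cannot be weakened, since $d(\omega^2)=0$ persists under uniform limits. Corollary~\ref{exist}~(ii) gives solutions on $S^3\times T^3$ in every class $[H]$, and on $S^1\times S^{2m-1}$ for all $m\geq2$. As constructed, these have $d(\omega^{m-1})=(m-1)\vartheta\wedge\omega^{m-1}\neq0$ and are not strict. They are covered by Corollary~\ref{two} but not by the theorem of~\cite{jewi}.
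\end{ex}

\begin{rmk}
One would like solutions on every closed $M^{2m}$ with an $SU(m)$--structure, $m\geq3$, and in every class $[H]$. We have not proved this. The cases left open are $m\geq4$ with $b_1=0$ and no symplectic form, $m\geq4$ with $[H]\neq0$, and in general $m=3$ with $b_1=0$ and $[H]\neq0$. For $m\geq4$, the $\lambda^3$--component of~(\ref{symbol}) lies in $\xi^{1,0}\wedge\Lambda^2T^{1,0}\cdot\Psi$, so Theorem~\ref{dense} does not apply to a general $\omega$. Nor do we claim that our solutions are type II vacua. For those, one of $F_{0,1}$ has to vanish and the other has to be real or imaginary~\cite{jewi}.
\end{rmk}

\end{document}
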